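# A short proof of global existence for Israel particles in an expanding FLRW spacetime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee and Nungesser proved that the Boltzmann equation for Israel particles in an exponentially expanding, spatially flat FLRW spacetime has global solutions for small data in a weighted Sobolev space. We give a short, self-contained proof in the same norm. Lorentz covariance yields a family of collision operators that is closed under differentiation, so a single $L^2$ estimate gives the estimates of every order. One contraction then gives global existence, the uniform bound and positivity. No derivative of the collision kernel or of the post-collision momenta is computed or estimated.

## 1. The theorem

Let $R=R(t)>0$ be the scale factor. Let $\eta$ be the Minkowski form, with signature $(-,+,+,+)$, and let $\mathcal M=\{p:\eta(p,p)=-1,\ p^0>0\}$ be the mass shell. At time $t$ we identify a covariant momentum $x\in\mathbb R^3$, written $p_*$ in [LN1], with the point
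$$
p=(E(x),\,x/R)\in\mathcal M,\qquad E(x)=\sqrt{1+|x|^2/R^2}.
$$
In the same way $y,x',y'\in\mathbb R^3$ correspond to $q,p',q'\in\mathcal M$. Throughout, $\partial_i=\partial/\partial x_i$.

Put $n=p+q=(n^0,\mathbf n)$ and $s=-\eta(n,n)\ge4$. For $\omega\in S^2$, let
$$
\Omega=\Big(\frac{\mathbf n\cdot\omega}{\sqrt s},\ \omega+\frac{(\mathbf n\cdot\omega)\,\mathbf n}{\sqrt s\,(n^0+\sqrt s)}\Big)
$$
be the image of $(0,\omega)$ under the boost taking $(\sqrt s,0)$ to $n$. The post-collision momenta are
$$
p'=p+2\eta(q,\Omega)\Omega,\qquad q'=q-2\eta(q,\Omega)\Omega ,
$$
so $p'+q'=p+q$. The equation studied in [LN1] is
$$
\partial_tf=Q_t(f,f),\qquad
Q_t(f,g)(x)=R^{-3}\int_{\mathbb R^3}\int_{S^2}\frac{f(x')g(y')-f(x)g(y)}{p^0q^0\sqrt s}\,d\omega\,dy. \tag{1}
$$

Fix a real number $k\ge0$, and write $\langle x\rangle=\sqrt{1+|x|^2}$. The norm of [LN1] is
$$
\|f\|_{N,t}^2=\sum_{|\beta|\le N}\|w\,\partial^\beta f\|_{L^2}^2,\qquad w(x)=\langle x\rangle^k e^{E(x)/2}.
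$$
It depends on $t$ through $E$. Let $X^N_t\subset H^N(\mathbb R^3)$ be the corresponding Hilbert space.

A *global solution* with datum $f_0$ is a function $f\in C([0,\infty);H^N)$ such that $\|f(t)\|_{N,t}$ is locally bounded and
$$
f(t)=f_0+\int_0^tQ_\tau(f(\tau),f(\tau))\,d\tau. \tag{2}
$$

**Theorem.** *Let $R$ be continuous and nondecreasing, with $\int_0^\infty R^{-3/2}\,dt<\infty$. Let $k\ge0$, and let $N\ge0$ be an integer. There is $\varepsilon>0$ such that every $f_0$ with $\|f_0\|_{N,0}^2\le\varepsilon$ has a unique global solution, and*
$$
\sup_{t\ge0}\|f(t)\|_{N,t}^2\le4\|f_0\|_{N,0}^2\le 4\varepsilon .
$$
*If $f_0\ge0$, then $f\ge0$. If $N\ge3$, then $f\in C^1([0,\infty)\times\mathbb R^3)$, equation (1) holds pointwise, and*
$$
|f(t,x)|\le C\|f_0\|_{N,0}\,\langle x\rangle^{-k}e^{-p^0/2}. \tag{3}
$$

For exponentially growing $R$ and $N\ge3$, this gives Theorem 1 of [LN1], together with the decay described in Remark 2 there.

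## 2. Previous work and what is new

The main difficulty is to control momentum derivatives of $Q$. Guo and Strain [GuS] did this in Minkowski space by combining two parametrizations of collisions. Lee and Nungesser [LN1] used the single parametrization above. They estimated all derivatives of $1/p^0$, $1/\sqrt s$, $1/(n^0+\sqrt s)$, $p'$ and $q'$, and inserted these bounds into energy estimates through Faà di Bruno's formula. Their result was extended to coupled Einstein–Boltzmann systems with Bianchi symmetry in [LN2, LN3, LLN1].

In 2026, Cao and Li [CL, Theorem 1.2] found a chain rule for the relativistic collision operator, which is identity (4) below. They derive it from the relativistic Carleman representation. Lee, Lee and Nungesser [LLN2] use that rule to shorten derivative estimates for hard interactions in Bianchi I spacetimes. Their theorem concerns data with one derivative in a polynomially weighted $L^1$ space, and does not contain the theorem above.

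The chain rule puts an unbounded factor $E$ on an argument of $Q$ each time it is used. Combining it directly with the $L^2$ bound for $Q$ therefore loses a weight with every derivative.

**What is new here is the proof.** Its main step is to introduce operators $Q_{a,b}$ that retain the compensating powers of $E$. They satisfy the exact recursion (8), and all of them obey the same kind of $L^2$ bound, with no loss of weight. We also prove the chain rule in a few lines from Lorentz covariance, so the Carleman representation is not needed.

| Step | Earlier proofs | This proof |
|---|---|---|
| Chain rule | Carleman representation [CL] | Differentiate a boost |
| Derivatives of order $N$ | Lemmas 5–8 and 10 of [LN1], with Faà di Bruno's formula | Induction using (8) |
| Polynomial weight | Three cases and a lemma of Glassey and Strauss [LN1, Lemma 4] | Multiply two energy inequalities |
| Construction | Iteration, passage to the limit and continuation [LN1] | One contraction on $[0,\infty)$ |

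We keep two ideas from [LN1]: the monotonicity of the weight in time, and the Cauchy–Schwarz argument at order zero. Deriving a Leibniz rule from a symmetry imitates the use of Galilean invariance in the Newtonian theory; see [MV]. Lorentz covariance and the pre/post-collision change of variables are classical [CK, GlS]. So is adding a multiple of $f$ to both sides to obtain positivity; see [A]. All the facts about collisions that we use are proved below.

## 3. Three facts about collisions

In Sections 3 and 4 we fix $t$ and omit it from the notation. Constants may depend on $k$, $R(0)$ and the integer indices involved, but not on $t$.

A *Lorentz map* is a linear isometry of $\eta$ that preserves $\mathcal M$. It preserves Lebesgue measure on $\mathbb R^4$ and the Riemannian volume $d\mu(q)=R^{-3}dy/q^0$ of $\mathcal M$.

We use the following description of a collision. The map $\omega\mapsto\Omega$ is an isometry of $S^2$ onto the unit sphere of the Euclidean space $n^\perp$. Since $\eta(p+q,\Omega)=0$,
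$$
p'=S_\Omega p,\qquad q'=S_\Omega q,\qquad\text{where } S_\Omega v=v-2\eta(v,\Omega)\Omega .
$$
The reflection $S_\Omega$ is an isometry fixing the future timelike vector $n$, so it is a Lorentz map.

**Lemma 1 (chain rule).** *If $f,g\in C_c^\infty$, then $Q(f,g)\in C_c^\infty$ and*
$$
\partial_i\big(E\,Q(f,g)\big)=Q(E\partial_if,g)+Q(f,E\partial_ig). \tag{4}
$$

*Proof.* The integrand in (1) is smooth. By conservation of energy it vanishes when $p^0+q^0$ is large. Hence $Q(f,g)\in C_c^\infty$.

A Lorentz map $\Lambda$ preserves $s$ and $\mu$. It carries the unit sphere of $n^\perp$ isometrically onto that of $(\Lambda n)^\perp$, and $S_{\Lambda\Omega}\Lambda=\Lambda S_\Omega$. Evaluating (1) at $\Lambda p$ and substituting $(\Lambda q,\Lambda\Omega)$ for $(q,\Omega)$ therefore gives
$$
\big(E\,Q(f,g)\big)\circ\Lambda=E\,Q(f\circ\Lambda,\ g\circ\Lambda).
$$
Take for $\Lambda$ the boost $x_i\mapsto x_i\cosh\lambda+RE(x)\sinh\lambda$, whose generator is $RE\,\partial_i$. Differentiate at $\lambda=0$ and divide by $RE$. Differentiation under the integral is allowed because the supports stay in a compact set for $|\lambda|\le1$. ∎

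**Lemma 2 (change of variables).** *For each $\omega$, the map $(x,y)\mapsto(x',y')$ preserves the measure $dx\,dy/(p^0q^0)$.*

*Proof.* Discard the null set $p=q$. The map $(p,q)\mapsto n=p+q$ is then a submersion, because the tangent spaces $p^\perp$ and $q^\perp$ span $\mathbb R^4$. By Fubini's theorem in local coordinates,
$$
d\mu(p)\,d\mu(q)=d\rho_n\,d^4n
$$
for a unique smooth family of measures $\rho_n$ on the fibres $\{p+q=n\}$. A Lorentz map $\Lambda$ preserves $\mu\otimes\mu$ and $d^4n$, so by uniqueness it carries $\rho_n$ to $\rho_{\Lambda n}$ for every $n$.

For fixed $\omega$, the vector $\Omega$ depends only on $n$. The collision thus acts on the fibre over $n$ by a single Lorentz map $S_\Omega$, which fixes $n$. It therefore preserves every $\rho_n$, and hence $\mu\otimes\mu$. ∎

**Lemma 3 (weights).** *In every collision,*
$$
p'^0,\ q'^0\le p^0q^0,\qquad w(x)\le2^k e^{-q^0/2}\,w(x')\,w(y').
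$$

*Proof.* All energies are at least $1$, so $p'^0,q'^0\le p^0+q^0-1\le p^0q^0$.

For the second bound, assume by symmetry that $p'^0\ge q'^0$. Then $p^0+1\le p^0+q^0\le2p'^0$, so
$$
p^0-1\le2(p'^0-1),\qquad p^0+1\le2(p'^0+1).
$$
Multiplying these gives $|x|^2\le4|x'|^2$. Hence $\langle x\rangle\le2\langle x'\rangle\langle y'\rangle$. Finally, $e^{p^0/2}=e^{-q^0/2}e^{p'^0/2}e^{q'^0/2}$. ∎

## 4. The bilinear estimate

For integers $a,b\ge0$, define
$$
Q_{a,b}(f,g)=E^{-a-b}\,Q(E^af,\ E^bg).
$$
We need the following estimate only for $Q_{0,0}=Q$, but the induction uses the whole family.

**Proposition 4.** *For all integers $N,a,b\ge0$ and all $f,g\in X^N$,*
$$
\|Q_{a,b}(f,g)\|_N\le C_{N,a,b}\,R^{-3/2}\,\|f\|_N\|g\|_N. \tag{5}
$$

*Proof.* **Order zero.** The substitution $y=Rz$ gives, for $m\ge0$,
$$
\int_{\mathbb R^3}(q^0)^me^{-q^0}\,dy=C_mR^3. \tag{6}
$$
Put $F=w|f|$ and $G=w|g|$. The gain term of $Q_{a,b}$ carries the factor $(p'^0/p^0)^a(q'^0/p^0)^b$, and the loss term carries $(q^0/p^0)^b$. By Lemma 3, both are at most $(q^0)^{a+b}$. Use the weight bound of Lemma 3 in the gain term, and $1\le e^{-q^0/2}w(y)$ in the loss term. Since $s\ge4$,
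$$
w|Q_{a,b}(f,g)|(x)\le2^kR^{-3}\iint(q^0)^{a+b}e^{-q^0/2}\big[F(x')G(y')+F(x)G(y)\big]\frac{d\omega\,dy}{p^0q^0}.
$$
By Cauchy–Schwarz, (6) and $p^0q^0\ge1$,
$$
w^2|Q_{a,b}(f,g)|^2(x)\le CR^{-3}\iint\big[F(x')^2G(y')^2+F(x)^2G(y)^2\big]\frac{d\omega\,dy}{p^0q^0}. \tag{7}
$$
Integrate in $x$. By Lemma 2 the two terms in brackets have the same integral, which is at most $4\pi\|F\|_{L^2}^2\|G\|_{L^2}^2$. This proves (5) for $N=0$. It also shows that the collision integrals converge absolutely for almost every $x$.

**Induction.** Let $f,g\in C_c^\infty$. Fix $i$, and set
$$
\phi=\partial_i\log E=\frac{x_i}{R^2+|x|^2},\qquad D_m=\partial_i+m\phi ,
$$
so that $\partial_i(E^mu)=E^mD_mu$. Apply (4) to $E^af$ and $E^bg$, and divide by $E^{a+b+1}$. The result is
$$
\boxed{\,D_{a+b+1}\,Q_{a,b}(f,g)=Q_{a+1,b}(D_af,\ g)+Q_{a,b+1}(f,\ D_bg).\,} \tag{8}
$$

We have $\phi(x)=R^{-1}\psi(x/R)$ with $\psi(z)=z_i/(1+|z|^2)$, and $R\ge R(0)$. So $\phi$ and each of its derivatives are bounded uniformly in $t$. Consequently
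$$
\|\phi u\|_N\le C\|u\|_N,\qquad\|D_mu\|_N\le C\|u\|_{N+1}.
$$
Suppose that (5) holds at order $N$ for all $a,b$. Then (8) gives
$$
\|\partial_iQ_{a,b}(f,g)\|_N\le CR^{-3/2}\|f\|_{N+1}\|g\|_{N+1}.
$$
Since $\|u\|_{N+1}\le\|u\|_N+\sum_i\|\partial_iu\|_N$, this proves (5) at order $N+1$.

Finally, $C_c^\infty$ is dense in $X^N$, by cutting off and mollifying. So $Q_{a,b}$ extends to a bilinear map on $X^N$ satisfying (5). The order-zero estimate shows that this extension agrees with the collision integral. ∎

## 5. Proof of the theorem

Fix $N$, and write $\|\cdot\|_t=\|\cdot\|_{N,t}$. Since $R$ is nondecreasing,
$$
\|u\|_{H^N}\le\|u\|_t\le\|u\|_\tau\qquad(\tau\le t). \tag{9}
$$
Split $Q_t(u,u)=Q_t^+(u,u)-\nu_t(u)\,u$ into gain and loss. Then $|\nu_t(u)|\le2\pi R^{-3}\|u\|_{L^1}$. By Cauchy–Schwarz and (6), $\|u\|_{L^1}\le CR^{3/2}\|u\|_t$. Together with Proposition 4, this gives a constant $K>0$ such that $\gamma(t)=KR(t)^{-3/2}$ satisfies
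$$
\|Q_t(u,v)\|_t\le\gamma(t)\|u\|_t\|v\|_t,\qquad\|\nu_t(u)\|_{L^\infty}\le\gamma(t)\|u\|_t. \tag{10}
$$
Set
$$
\Gamma=\int_0^\infty\gamma\,dt,\qquad\varepsilon=(8\Gamma)^{-2},\qquad r=2\|f_0\|_{N,0}.
$$
The smallness assumption says that $r\Gamma\le1/4$.

**Existence and the uniform bound.** Let $\mathcal B$ be the set of $f\in C([0,\infty);H^N)$ with $\sup_t\|f(t)\|_t\le r$. Give it the metric $d(f,g)=\sup_t\|f(t)-g(t)\|_t$. It is complete, by (9) and the completeness of each $X_t^N$.

Add $r\gamma f$ to both sides of (1), and put $A(t)=r\int_0^t\gamma$. For $f\in\mathcal B$, equation (2) is then equivalent to $f=\Phi f$, where
$$
\Phi f(t)=e^{-A(t)}f_0+\int_0^te^{A(\tau)-A(t)}\big[Q_\tau(f(\tau),f(\tau))+r\gamma(\tau)f(\tau)\big]\,d\tau .
$$
The integral exists as a Bochner integral in the separable Hilbert space $X_t^N$. Indeed, the integrand is bounded there by (9) and (10), and its pairings with test functions are measurable by Fubini's theorem. In particular, $\Phi f\in C([0,\infty);H^N)$.

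The exponential factors are at most $1$. For $f,g\in\mathcal B$, bilinearity, (9) and (10) give
$$
\|\Phi f(t)\|_t\le\frac r2+2\Gamma r^2\le r,\qquad d(\Phi f,\Phi g)\le3\Gamma r\,d(f,g)\le\frac34\,d(f,g).
$$
So $\Phi$ has a fixed point $f\in\mathcal B$. This is a global solution with the asserted bound.

**Positivity.** Suppose $f_0\ge0$. If $g\in\mathcal B$ is nonnegative, then (10) gives
$$
Q_\tau(g,g)+r\gamma g=Q_\tau^+(g,g)+\big(r\gamma-\nu_\tau(g)\big)g\ge0 .
$$
Thus $\Phi g\ge0$. The iterates $\Phi^j(0)$ are therefore nonnegative, and so is their limit $f$.

**Uniqueness.** Let $g$ be any other global solution with the same datum. By (2), (9) and (10),
$$
\|f(t)-g(t)\|_t\le\int_0^t\gamma(\tau)\big(\|f(\tau)\|_\tau+\|g(\tau)\|_\tau\big)\|f(\tau)-g(\tau)\|_\tau\,d\tau .
$$
Gronwall's inequality gives $f=g$.

**Decay and classical regularity.** Let $N\ge3$. The first and second derivatives of $\log w=k\log\langle x\rangle+E/2$ are bounded uniformly in $t$. Hence $\|wf(t)\|_{H^2}\le Cr$, and the embedding $H^2\subset L^\infty$ gives (3).

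Since $f\in C([0,\infty);H^3)$, both $f$ and $\nabla_xf$ are jointly continuous. The integrand of $Q_t(f,f)(x)$ is therefore continuous in $(t,x)$. By (3) and conservation of energy, for $t\le T$ it is bounded by
$$
Ce^{-q^0/2}\le Ce^{-|y|/(2R(T))}.
$$
By dominated convergence, $Q_t(f,f)(x)$ is jointly continuous. So (2) holds pointwise, $f$ is $C^1$, and (1) holds classically. ∎
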